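\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that sphericalization preserves uniformity,
doubling measure and Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korte, Rogovin, Shanmugalingam and Takala found sharp conditions under which a
radial density deforms an unbounded uniform space into a bounded uniform space
and preserves the doubling property and the $p$-Poincar\'e inequality. We give a
short, self-contained proof of their theorem. The metric statements follow from
the fact that a uniform curve recedes from the base point at a linear rate, and
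the Poincar\'e inequality is obtained by summing a geometric series. The proof
also shows that the density need not be lower semicontinuous.
\end{abstract}

\tableofcontents

\section{Introduction}

A sphericalization does for a metric space what the inverse stereographic
projection does for the plane: it makes the space bounded by a conformal change
of distance. Bonk and Kleiner~\cite{BK} introduced one such transformation, and
its effect on uniform spaces, doubling measures and Poincar\'e inequalities has
been examined in \cite{BBL,BHX,LS}, among other places. A second construction,
due to Balogh and Buckley~\cite{BB}, integrates a density along curves. Versions
of it are used in \cite{GKS,KRST2} to move Dirichlet problems from unbounded
uniform domains to bounded ones.

Such applications require the deformed space to be uniform, to carry a doubling
measure and to support a Poincar\'e inequality. For radial densities, Korte,
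Rogovin, Shanmugalingam and Takala~\cite{KRST} established these properties under
three conditions, which they also showed to be sharp. Our purpose is to give a
much shorter proof of their preservation theorem.

Let $(X,d)$ be an unbounded uniform space. Fix $b\in\partial X$ and write
$|x|=d(x,b)$. Given an integrable Borel function
$\rho\colon(0,\infty)\to(0,\infty)$, a measure $\mu$ on $X$ and a number
$\sigma>0$, put
\[
d_\rho(x,y)=\inf_\gamma\int_\gamma\rho(|\cdot|)\,ds
\qquad\text{and}\qquad
d\mu_\rho=\rho(|\cdot|)^\sigma\,d\mu,
\]
where $\gamma$ runs through the rectifiable curves in $X$ from $x$ to $y$. The
conditions of \cite{KRST} ask for constants $C_A$, $C_B$ and $C_C$ with the
following properties.
\begin{itemize}
\item[\textbf{(A)}] $\rho(r)\le C_A\rho(s)$ for all $r,s>0$ with $r\le 2s+1$ and
$s\le 2r+1$.
\item[\textbf{(B)}] $\int_r^\infty\rho(t)\,dt\le C_B(1+r)\rho(r)$ for all $r>0$.
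\item[\textbf{(C)}] $\mu_\rho(X\setminus B(b,r))\le
C_C\,\rho(r)^\sigma\mu(B(b,1+r))$ for all $r>0$.
\end{itemize}

\begin{thm}\label{main}
Let $(X,d)$ be an unbounded $C_U$-uniform space, and let $\rho$ satisfy
\textup{(A)} and \textup{(B)}.
\begin{itemize}
\item[\textup{(a)}] The space $(X,d_\rho)$ is bounded and uniform. Its completion
consists of the completion of $(X,d)$ and exactly one further point $\infty$.
\item[\textup{(b)}] If $\mu$ is doubling on $(X,d)$ and \textup{(C)} holds, then
$\mu_\rho$ is doubling on $(X,d_\rho)$.
\item[\textup{(c)}] If, in addition to the hypotheses of \textup{(b)},
$(X,d,\mu)$ supports a $p$-Poincar\'e inequality with $1\le p<\infty$, then so
does $(X,d_\rho,\mu_\rho)$.
\end{itemize}
The new uniformity and dilation constants depend only on $C_U$, $C_A$ and $C_B$.
The new doubling and Poincar\'e constants depend only on $\sigma$ and the
constants in the respective hypotheses.
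\end{thm}

This is \cite[Theorem~1.1]{KRST} with one hypothesis removed. There, part (c)
assumes that $\rho$ is lower semicontinuous, and the sequel \cite{KRST2} retains
that assumption.

Each of the three parts becomes simpler. For (a), we observe that a uniform
curve, parametrized by arc length from the end point $x$ nearer to $b$, satisfies
$|\gamma(t)|\simeq|x|+t$. Path integrals then turn into integrals of $\rho$ over
intervals, and the dyadic subdivision of curves in \cite{KRST} is not needed. For
(b), a single application of (C) compares a ball centered at $\infty$ with a ball
that stays away from $\infty$. The triangle inequality reduces all large balls to
this comparison.

The largest change is in (c). The proof in \cite{KRST} follows Bj\"orn and
Shanmugalingam~\cite{BS}; see also \cite[Section~6]{BBS}. It joins every Lebesgue
point to a central ball by an infinite chain of balls, derives a weak type
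estimate from a covering lemma, and integrates that estimate. However, the
original Poincar\'e inequality already takes care of small balls near
$\partial X$, so the only obstacle is the point $\infty$. We cut a given ball
into dyadic layers according to the distance from this point. Each layer involves
a bounded number of balls, and the contributions of the layers are dominated by a
geometric series.

Several ingredients have precedents. Lemma~\ref{density} is a variant of
estimates in \cite{BB} and \cite[Section~2]{KRST}. The two ranges of the distance
formula \eqref{formula}, the fact that uniform curves remain uniform, and versions
of the local Lemmas~\ref{balls} and~\ref{localPI} are found in \cite{KRST}.
Treating balls remote from a point separately from balls anchored at it, and
passing from the first kind to the second through annuli, is an idea used by
Grigor'yan and Saloff-Coste~\cite{GSC} on weighted manifolds. Connectivity of
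annuli is also the geometric hypothesis in \cite{BBL,LS}. None of these results
is assumed below.

Section~\ref{sect-prelim} contains the estimates for $\rho$ and a lower bound for
$d_\rho$. Parts (a), (b) and (c) of Theorem~\ref{main} are proved in
Sections~\ref{sect-unif}, \ref{sect-doubling} and~\ref{sect-PI}, respectively.

\section{Preliminaries}\label{sect-prelim}

\subsection{Standing assumptions}

From now on $(X,d)$ is unbounded and $C_U$-uniform (see
Definition~\ref{def-unif}), and $\rho$ satisfies (A) and (B). We write
$\overline X^d$ for the completion, $\partial X=\overline X^d\setminus X$ and
$d_X(z)=\dist(z,\partial X)$. Since $b\in\partial X$,
\[
d_X(z)\le|z|\qquad\text{for all }z\in X.
\]
The ball $B(x,r)$ is the set $\{y\in X:d(x,y)<r\}$, also when the center is a
boundary point, and $\tau B(x,r)=B(x,\tau r)$. The length of a curve is denoted by
$\ell_d$. The corresponding objects for $d_\rho$ are $\partial_\rho X$,
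$d_{X,\rho}$, $B_\rho$ and $\ell_\rho$.

We write $a\lesssim a'$ if $a\le Ca'$, and $a\simeq a'$ if
$a\lesssim a'\lesssim a$. Until the end of Section~\ref{sect-unif}, $C$ depends
only on $C_U$, $C_A$ and $C_B$. Afterwards it may also depend on the constants in
the hypotheses added in each section. When one comparison is said to imply
another, the constants in the conclusion may depend on those in the assumption.

\subsection{Estimates for the density function \texorpdfstring{$\rho$}{rho}}

Let $H(t)=\int_t^\infty\rho(\tau)\,d\tau$. This function is positive, bounded and
decreasing, and it tends to $0$ at infinity.

\begin{lem}\label{density}
Let $s,t>0$.
\begin{itemize}
\item[\textup{(i)}] We have
$\int_t^{t+s}\rho(\tau)\,d\tau\simeq\rho(t)\min\{s,1+t\}$ and
$H(t)\simeq(1+t)\rho(t)$.
\item[\textup{(ii)}] The function $\rho$ is bounded, and $\rho(t)\lesssim\rho(s)$
if $s\le t$.
\item[\textup{(iii)}] The comparisons $1+s\simeq1+t$ and $H(s)\simeq H(t)$ are
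equivalent, and they imply $\rho(s)\simeq\rho(t)$.
\end{itemize}
\end{lem}

\begin{proof}
By (A), $\rho\simeq\rho(t)$ on $[t,2t+1]$. This gives the first claim of (i) for
$s\le1+t$, and its lower bound for $1+t\le s\le\infty$. The upper bound in the
latter range is (B), and $s=\infty$ gives the estimate for $H$. Thus $\rho(t)$ is
comparable to the bounded decreasing function $H(t)/(1+t)$, which proves (ii).
Finally, (iii) follows from (i) and the fact that, for $s\le t$,
\[
\log\frac{H(s)}{H(t)}=\int_s^t\frac{\rho(\tau)}{H(\tau)}\,d\tau
\simeq\int_s^t\frac{d\tau}{1+\tau}=\log\frac{1+t}{1+s}.\qedhere
\]
\end{proof}

\subsection{A lower bound for the metric \texorpdfstring{$d_\rho$}{d rho}}

\begin{lem}\label{lower}
For all $x,y\in X$,
\[
d_\rho(x,y)\gtrsim\rho(|x|)\min\{d(x,y),1+|x|\}.
\]
\end{lem}

\begin{proof}
A rectifiable curve $\gamma$ from $x$ to $y$ has length at least $d(x,y)$, and its
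arc length parametrization satisfies $|\gamma(t)|\le|x|+t$. By
Lemma~\ref{density}(ii),
$\int_\gamma\rho(|\cdot|)\,ds\gtrsim\int_0^{d(x,y)}\rho(|x|+t)\,dt$. Now apply
Lemma~\ref{density}(i).
\end{proof}

In the other direction, $d_\rho\le C_U(\sup\rho)\,d$, since any two points are
joined by a curve of length at most $C_U$ times their distance. Hence $d_\rho$ is
a metric, it induces the same topology as $d$, and it is bi-Lipschitz equivalent
to $d$ on each $d$-bounded set. Applying the definition of $d_\rho$ to the pieces
of a partition of a rectifiable curve $\gamma$ gives
\begin{equation}\label{length}
\ell_\rho(\gamma)\le\int_\gamma\rho(|\cdot|)\,ds.
\end{equation}

\section{Uniformity}\label{sect-unif}

\begin{deff}\label{def-unif}
Let $C_U\ge1$. A curve $\gamma\colon[0,L]\to X$ from $x$ to $y$, parametrized by
arc length, is \emph{$C_U$-uniform} if
\[
L\le C_U\,d(x,y)\qquad\text{and}\qquad
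\min\{t,L-t\}\le C_U\,d_X(\gamma(t))\quad\text{for }0\le t\le L.
\]
The second requirement is the \emph{twisted cone condition}. A locally compact,
incomplete metric space is \emph{$C_U$-uniform} if each pair of its points is
joined by such a curve.
\end{deff}

\subsection{Length of uniform curves}

\begin{lem}\label{curve}
Let $|x|\le|y|$, and let $\gamma\colon[0,L]\to X$ be a $C_U$-uniform curve from
$x$ to $y$. Then $|\gamma(t)|\simeq|x|+t$ for $0\le t\le L$, and
\begin{equation}\label{subcurve}
\ell_\rho(\gamma|_{[s,t]})\lesssim\rho(|\gamma(s)|)\min\{t-s,\,1+|x|+s\}
\qquad\text{for }0\le s\le t\le L.
\end{equation}
\end{lem}

\begin{proof}
Let $z=\gamma(t)$. Clearly $|z|\le|x|+t$. By the twisted cone condition,
$\min\{t,L-t\}\le C_U|z|$. If $t\le C_U|z|$, then $|x|+t\le|z|+2t\lesssim|z|$. If
$L-t\le C_U|z|$, then
\[
|x|+t\le|x|+C_U(|x|+|y|)\lesssim|y|\le|z|+(L-t)\lesssim|z|.
\]
This proves the first claim. By \eqref{length} and Lemma~\ref{density}(iii), it
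follows that
$\ell_\rho(\gamma|_{[s,t]})\lesssim\int_{|x|+s}^{|x|+t}\rho(\tau)\,d\tau$ and that
$\rho(|x|+s)\simeq\rho(|\gamma(s)|)$. Lemma~\ref{density}(i) now gives
\eqref{subcurve}.
\end{proof}

For $s=0$ and $t=L\le C_Ud(x,y)$, the upper bound \eqref{subcurve} matches the
lower bound of Lemma~\ref{lower}. Therefore
\begin{equation}\label{formula}
d_\rho(x,y)\simeq\ell_\rho(\gamma)\simeq\rho(|x|)\min\{d(x,y),1+|x|\}
\qquad\text{whenever }|x|\le|y|.
\end{equation}

\subsection{The point at infinity}

\begin{thm}\label{completion}
The space $(X,d_\rho)$ is bounded, and its completion is
$\overline X^d\cup\{\infty\}$ for one new point $\infty$. Moreover,
\begin{equation}\label{h}
h(x):=d_\rho(x,\infty)\simeq(1+|x|)\rho(|x|)\simeq H(|x|)
\qquad\text{for all }x\in X.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{formula}, $d_\rho(x,y)\lesssim H(\min\{|x|,|y|\})$. Hence $d_\rho$ is
bounded, and all sequences with $|x_n|\to\infty$ are $d_\rho$-Cauchy with a common
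limit, which we call $\infty$. Such sequences exist because $(X,d)$ is unbounded.
Letting $|y|\to\infty$ in \eqref{formula} gives \eqref{h}.

Every other $d_\rho$-Cauchy sequence has a $d$-bounded subsequence. On a
$d$-bounded set the two metrics are bi-Lipschitz equivalent, and $h$ is bounded
away from $0$. So the $d_\rho$-limits of $d$-bounded sequences are different from
$\infty$ and correspond bijectively to the points of $\overline X^d$.
\end{proof}

\subsection{Preserving uniformity}

The next result completes the proof of Theorem~\ref{main}(a).

\begin{thm}\label{unif}
The space $(X,d_\rho)$ is $C_0$-uniform, where $C_0$ depends only on $C_U$, $C_A$
and $C_B$.
\end{thm}

\begin{proof}
The space is locally compact, since the topology is unchanged, and it is
incomplete by Theorem~\ref{completion}. Let $x$, $y$ and $\gamma$ be as in
Lemma~\ref{curve}. By \eqref{formula}, $\ell_\rho(\gamma)\lesssim d_\rho(x,y)$, so
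it remains to check the twisted cone condition at $z=\gamma(t)$.

In the estimate of Lemma~\ref{lower} for $d_\rho(z,w)$, let $w$ tend to a point of
$\partial_\rho X=\partial X\cup\{\infty\}$. As $d_X(z)\le|z|$, we get
$d_{X,\rho}(z)\gtrsim\rho(|z|)d_X(z)$. Next, \eqref{subcurve} gives
\[
\ell_\rho(\gamma|_{[0,t]})\lesssim\rho(|x|)\,t
\qquad\text{and}\qquad
\ell_\rho(\gamma|_{[t,L]})\lesssim\rho(|z|)\min\{L-t,\,1+|x|+t\}.
\]
If $t\le1+|x|$, then $1+|z|\simeq1+|x|$ by Lemma~\ref{curve}, and so
$\rho(|x|)\simeq\rho(|z|)$. If $t>1+|x|$, then $1+|x|+t<2t$. In either case
\[
\min\{\ell_\rho(\gamma|_{[0,t]}),\ell_\rho(\gamma|_{[t,L]})\}
\lesssim\rho(|z|)\min\{t,L-t\}\lesssim\rho(|z|)d_X(z)\lesssim d_{X,\rho}(z).
\qedhere
\]
\end{proof}

\section{The doubling property of \texorpdfstring{$\mu_\rho$}{mu rho}}
\label{sect-doubling}

\begin{deff}
A Borel regular measure $\nu$ on a metric space is \emph{doubling} if there is a
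constant $C_\nu$ such that $0<\nu(2B)\le C_\nu\nu(B)<\infty$ for all balls $B$.
\end{deff}

We use two standard consequences of this definition.
\begin{itemize}
\item[(D1)] Two balls with radii $\simeq s$, whose centers are at distance
$\lesssim s$, have comparable measures. Indeed, each lies in a bounded dilate of
the other.
\item[(D2)] A set of diameter $\lesssim s$ is covered by a bounded number of balls
of radius $s$ centered in the set. Indeed, take a maximal $s$-separated subset as
centers. The concentric balls of radius $s/2$ are disjoint, so (D1) bounds their
number.
\end{itemize}
For the rest of the paper, $\mu$ is doubling on $(X,d)$ and (C) holds.

\subsection{Balls away from infinity and at infinity}

\begin{lem}\label{balls}
There is $K\ge1$, depending only on $C_U$, $C_A$ and $C_B$, with the following
property. If $x\in X$ and $0<r\le h(x)/2$, then $\rho(|\cdot|)\simeq\rho(|x|)$ on
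$B_\rho(x,r)$, and
\[
B\Bigl(x,\frac{r}{K\rho(|x|)}\Bigr)\subset B_\rho(x,r)\subset
B\Bigl(x,\frac{Kr}{\rho(|x|)}\Bigr).
\]
Consequently,
\begin{equation}\label{smallball}
\mu_\rho(B_\rho(x,r))\simeq\rho(|x|)^\sigma\mu\bigl(B(x,r/\rho(|x|))\bigr).
\end{equation}
\end{lem}

\begin{proof}
If $1+|y|\simeq1+|x|$, then $\rho(|y|)\simeq\rho(|x|)$ and
$d(x,y)\lesssim1+\min\{|x|,|y|\}$, so \eqref{formula} reads
$d_\rho(x,y)\simeq\rho(|x|)d(x,y)$.

This applies to $y\in B_\rho(x,h(x)/2)$ by \eqref{h} and
Lemma~\ref{density}(iii), because then $h(y)\simeq h(x)$. We obtain the claim
about $\rho$ and the second inclusion. It also applies to $y\in B(x,(1+|x|)/2)$.
Since $r/\rho(|x|)\lesssim1+|x|$ by \eqref{h}, this gives the first inclusion when
$K$ is large enough. Estimate \eqref{smallball} follows because $\mu$ is doubling.
\end{proof}

\begin{lem}\label{atinfinity}
For all $y\in X$,
\[
\mu_\rho(B_\rho(\infty,9h(y)))\lesssim\mu_\rho(B_\rho(y,h(y)/4)).
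\]
\end{lem}

\begin{proof}
If $h(z)<9h(y)$ and $|z|<|y|$, then $H(|y|)\le H(|z|)\lesssim H(|y|)$, and so
$\rho(|z|)\simeq\rho(|y|)$. The points with $|z|\ge|y|$ are handled by (C) with
$r=|y|$. Hence
\[
\mu_\rho(B_\rho(\infty,9h(y)))\lesssim\rho(|y|)^\sigma\mu(B(b,1+|y|))
\le\rho(|y|)^\sigma\mu(B(y,2+2|y|)).
\]
By \eqref{h} and \eqref{smallball}, the right-hand side is comparable to
$\mu_\rho(B_\rho(y,h(y)/4))$.
\end{proof}

\subsection{Preserving the doubling property}

We can now prove Theorem~\ref{main}(b).

\begin{thm}\label{doubling}
The measure $\mu_\rho$ is doubling on $(X,d_\rho)$.
\end{thm}

\begin{proof}
Let $M=\sup_Xh<\infty$. Since $X$ is connected and $\inf_Xh=0$, the function $h$
takes every value in $(0,M)$. Balls have positive measure by \eqref{smallball},
and Lemma~\ref{atinfinity} with $9h(y)>M$ shows that $\mu_\rho(X)<\infty$.

Let $x\in X$ and $r>0$. If $r\le h(x)/4$, then
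$\mu_\rho(B_\rho(x,2r))\lesssim\mu_\rho(B_\rho(x,r))$ by \eqref{smallball}.
Otherwise, by Lemma~\ref{atinfinity}, it is enough to find $y\in X$ with
\[
B_\rho(y,h(y)/4)\subset B_\rho(x,r)
\qquad\text{and}\qquad
B_\rho(x,2r)\subset B_\rho(\infty,9h(y)).
\]
If $h(x)/4<r\le4h(x)$, take $y=x$. If $r>4h(x)$, choose $y$ with
$h(y)=\frac12\min\{r,M\}$. Then
$d_\rho(x,y)+\frac14h(y)\le h(x)+\frac54h(y)<r$, which gives the first inclusion.
The second holds because $h\le\min\{3r,M\}\le6h(y)$ on $B_\rho(x,2r)$.
\end{proof}

\section{Preservation of Poincar\'e inequalities}\label{sect-PI}

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ in an open set $U$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve $\gamma$
in $U$ with end points $x$ and $y$. The left-hand side is read as $\infty$ if
$u(x)$ or $u(y)$ is infinite.

\begin{deff}
Let $1\le p<\infty$. A metric space with a measure $\nu$ \emph{supports a
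$p$-Poincar\'e inequality} if there are $C_P>0$ and a \emph{dilation constant}
$\lambda\ge1$ such that
\[
\fint_B|u-u_B|\,d\nu\le C_P\,r\Bigl(\fint_{\lambda B}g^p\,d\nu\Bigr)^{1/p}
\]
for every ball $B$ of radius $r$, every $u\in L^1(\lambda B,\nu)$ and every upper
gradient $g$ of $u$ in $\lambda B$. Here $u_B=\fint_Bu\,d\nu$ is the mean value of
$u$ over $B$.
\end{deff}

In this section $(X,d,\mu)$ supports a $p$-Poincar\'e inequality with constants
$C_P$ and $\lambda$. Mean values $u_Q$ over $d_\rho$-balls $Q$ are taken with
respect to $\mu_\rho$.

\subsection{The inequality away from infinity}

\begin{lem}\label{localPI}
Let $\kappa=K^2\lambda$, and let $Q=B_\rho(z,s)$ with $\kappa s\le h(z)/2$. If
$u\in L^1(\kappa Q,\mu_\rho)$ and $g$ is an upper gradient of $u$ in $\kappa Q$
with respect to $d_\rho$, then
\[
\fint_Q|u-u_Q|\,d\mu_\rho\lesssim s\Bigl(\fint_{\kappa Q}g^p\,d\mu_\rho\Bigr)^{1/p}.
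\]
\end{lem}

\begin{proof}
Let $\gamma\colon[0,L]\to\kappa Q$ be parametrized by $d$-arc length. By
\eqref{length}, the increasing function $\varphi(t)=\ell_\rho(\gamma|_{[0,t]})$ is
Lipschitz, and $\varphi'(t)\le\rho(|\gamma(t)|)$ almost everywhere. The integral
of $g$ over $\gamma$ with respect to $d_\rho$-arc length is therefore
\[
\int_0^Lg(\gamma(t))\varphi'(t)\,dt\le\int_\gamma\rho(|\cdot|)g\,ds.
\]
So $\rho(|\cdot|)g$ is an upper gradient of $u$ in $\kappa Q$ with respect to $d$.

Let $D=B(z,Ks/\rho(|z|))$. By Lemma~\ref{balls},
$Q\subset D\subset\lambda D\subset\kappa Q$, and $\rho(|\cdot|)\simeq\rho(|z|)$ on
$\kappa Q$. These four sets have comparable measures by Theorem~\ref{doubling}.
With $c=\fint_Du\,d\mu$, the Poincar\'e inequality on $D$ gives
\begin{align*}
\fint_Q|u-u_Q|\,d\mu_\rho&\le2\fint_Q|u-c|\,d\mu_\rho\lesssim\fint_D|u-c|\,d\mu\\
&\lesssim\frac{s}{\rho(|z|)}
\Bigl(\fint_{\lambda D}\rho(|\cdot|)^pg^p\,d\mu\Bigr)^{1/p}
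\lesssim s\Bigl(\fint_{\kappa Q}g^p\,d\mu_\rho\Bigr)^{1/p}.\qedhere
\end{align*}
\end{proof}

In \cite{KRST}, lower semicontinuity serves to prove equality in \eqref{length}.
As the proof above shows, the inequality is enough.

\subsection{Preserving the \texorpdfstring{$p$}{p}-Poincar\'e inequality}

The following theorem proves Theorem~\ref{main}(c).

\begin{thm}
The space $(X,d_\rho,\mu_\rho)$ supports a $p$-Poincar\'e inequality with dilation
constant $\Lambda=2C_0+2$, where $C_0$ is the constant of Theorem~\ref{unif}.
\end{thm}

\begin{proof}
In this proof, distances, lengths and upper gradients refer to $d_\rho$, and (D1)
and (D2) are applied to $\mu_\rho$. Fix a ball $B_0=B_\rho(x_0,r)$, a function
$u\in L^1(\Lambda B_0,\mu_\rho)$ and an upper gradient $g$ of $u$ in
$\Lambda B_0$. We may assume that $G:=\|g\|_{L^p(\Lambda B_0,\mu_\rho)}$ is
finite.

\medskip\noindent
\emph{Step 1: The layers.} Let $\delta=\min\{h,r\}$, and for $j\ge0$ put
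\[
r_j=2^{-j}\sup_{B_0}\delta,\qquad T_j=\{x\in B_0:\delta(x)\le r_j\},\qquad
S_j=T_j\setminus T_{j+1}.
\]
Then $B_0=T_0$ is the disjoint union of the layers $S_j$, and $h>r_j/2$ on $S_j$.
The diameter of $T_j$ is at most $2r_j$. Indeed, either $r_j=r$, or $r_j<r$ and
all points of $T_j$ are within distance $r_j$ of $\infty$.

The ball $B_0$ is connected, since a curve from $x_0$ with
$\int_\gamma\rho(|\cdot|)\,ds<r$ stays in $B_0$. Thus $\delta(B_0)$ is an
interval, and $S_j$ is nonempty whenever $T_j$ is. We consider only these indices
$j$. For each of them, fix $x_j\in S_j$ and set
\[
s_j=\frac{r_j}{16\kappa C_0},\qquad Q_j=B_\rho(x_j,s_j),\qquad
m_j=\mu_\rho(Q_j),\qquad c_j=u_{Q_j}.
\]

\medskip\noindent
\emph{Step 2: Neighboring layers.} We claim that
\begin{equation}\label{chain}
\fint_{B_\rho(x,s_j)}|u-c_j|\,d\mu_\rho\lesssim a_j:=r_jm_j^{-1/p}G
\qquad\text{for all }x\in S_j\cup S_{j+1}.
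\end{equation}
Join $x_j$ to $x$ by a $C_0$-uniform curve $\gamma$ in $(X,d_\rho)$. Its length is
at most $2C_0r_j$. Each $z\in\gamma$ is within distance
$C_0d_{X,\rho}(z)\le C_0h(z)$ of one of the end points, and $h>r_j/4$ at both end
points. Hence $r_j/4<2C_0h(z)$, that is, $\kappa s_j<h(z)/2$. Also
$B_\rho(z,\kappa s_j)\subset\Lambda B_0$, because $d_\rho(z,x_0)<r+2C_0r$ and
$\kappa s_j\le r$. So Lemma~\ref{localPI} and (D1) give
\[
\fint_P|u-u_P|\,d\mu_\rho\lesssim a_j
\qquad\text{for every ball }P=B_\rho(z,s_j)\text{ with }z\in\gamma.
\]
Choose such balls $Q_j=P_0,P_1,\dots,P_N=B_\rho(x,s_j)$ with $N\lesssim1$ and with
consecutive centers at distance at most $s_j/2$. Then $P_i\cap P_{i+1}$ contains
$\frac12P_i$, and averaging over $\frac12P_i$ shows that
$|u_{P_i}-u_{P_{i+1}}|\lesssim a_j$. Adding these $N$ estimates to the one for
$\fint_{P_N}|u-u_{P_N}|\,d\mu_\rho$ proves \eqref{chain}.

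\medskip\noindent
\emph{Step 3: Summation.} By (D2), $S_j$ is covered by a bounded number of the
balls in \eqref{chain}, and by (D1) each has measure $\simeq m_j$. Moreover,
$Q_{j+1}=\frac12B_\rho(x_{j+1},s_j)$ and $T_j\subset B_\rho(x_j,3r_j)$. Therefore
\[
\int_{S_j}|u-c_j|\,d\mu_\rho\lesssim m_ja_j,\qquad
|c_{j+1}-c_j|\lesssim a_j,\qquad
\mu_\rho(T_j)\lesssim m_j,
\]
where terms containing $c_{j+1}$ are omitted if $T_{j+1}$ is empty. On $S_k$ we
have $|u-c_0|\le|u-c_k|+\sum_{j<k}|c_{j+1}-c_j|$. Integrating over $S_k$ and
summing over $k$ gives
\begin{align*}
\int_{B_0}|u-c_0|\,d\mu_\rho
&\le\sum_j\Bigl(\int_{S_j}|u-c_j|\,d\mu_\rho
+\mu_\rho(T_{j+1})\,|c_{j+1}-c_j|\Bigr)\\
&\lesssim G\sum_jr_jm_j^{1-1/p}
\le2rG\,\mu_\rho(\Lambda B_0)^{1-1/p},
\end{align*}
since $Q_j\subset\Lambda B_0$ and $r_j\le2^{-j}r$. Dividing by
$\mu_\rho(B_0)\simeq\mu_\rho(\Lambda B_0)$, we conclude that
\[
\fint_{B_0}|u-u_{B_0}|\,d\mu_\rho\le2\fint_{B_0}|u-c_0|\,d\mu_\rho
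\lesssim r\Bigl(\fint_{\Lambda B_0}g^p\,d\mu_\rho\Bigr)^{1/p}.\qedhere
\]
\end{proof}

\end{document}
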